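\documentclass[letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\an}{\mathscr{S}}
\newcommand{\Ccu}{\mathscr{C}^{\mathrm{cu}}}
\newcommand{\Cbar}{\overline{\mathscr{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}_{\kk}}
\newcommand{\FMP}{\mathbf{FMP}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\iCo}{\mathbf{CoAlg}}
\newcommand{\faut}{\underline{\widehat{\mathcal{A}\mathrm{ut}}}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\obar}{Bar}
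\DeclareMathOperator{\cobar}{Cobar}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Operadic formal groups are brace algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every conilpotent cooperad with a Hopf counital structure, we prove that Safronov's functor from brace algebras to $\E_1$-algebras in algebras over the cobar construction is an equivalence, and that it takes the extended deformation complex of an algebra to its derived center. Hence operadic formal groups are classified by brace algebras, and the brace algebra of the formal internal automorphism group is the extended deformation complex. This answers a question of Safronov, confirms an expectation of Farr, and removes the Koszul, admissibility and connectivity hypotheses from Farr's theorem on the center.
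\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Hochschild cochain complex of an associative algebra $A$ is an $\E_2$-algebra for two different reasons. The first is combinatorial: cochains can be inserted into one another, which gives the brace operations of M.~Gerstenhaber and A.~Voronov \cite{GV}. The second is a universal property: the complex is the center of $A$ in the sense of J.~Lurie \cite[Section 5.3]{HA}. The universal property explains the role of the $\E_2$-structure in deformation theory \cite{DAGX,Fr}, while the braces allow one to compute with it.

Both constructions make sense for other types of algebras. Let $\sC$ be a cooperad with a Hopf counital structure $\Ccu$, and let $\sP=\Omega\sC$. Building on work of D.~Tamarkin \cite{Tam}, D.~Calaque and T.~Willwacher \cite{CW} defined a brace operad $\Br_{\sC}$ which acts on the extended deformation complex
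\[
Z(A)=\Conv(\Ccu,\End_A)^{\phi}
\]
of a $\sP$-algebra $A$; see also V.~Melani and P.~Safronov \cite{MS}. The Hopf structure also gives a tensor product of $\sC$-coalgebras, and it is called admissible if this product preserves Koszul weak equivalences. In that case $\Alg_{\sP}(\Mod)$ is symmetric monoidal, and Safronov \cite{Saf} constructed a functor
\[
\add\colon \Alg_{\Br_{\sC}}(\Mod)\longrightarrow \Alg_{\E_1}(\Alg_{\sP}(\Mod)).
\]
He proved that it is an equivalence for Lie and for shifted Poisson algebras, and left the general case open \cite[Introduction]{Saf}.

Recently, S.~Farr \cite[Theorem 16]{Fa1} identified the center $\mathfrak{Z}(A)$ with an operadic formal group, the formal internal automorphism group of $A$. Farr's theorem assumes that $\sC$ is the Koszul dual of a binary quadratic Koszul operad, that the Hopf structure is admissible, and that the operad, its dual and $A$ satisfy connectivity conditions. The center is obtained there from an adjoint functor theorem. It is shown to agree with $\add(Z(A))$ for shifted Poisson algebras \cite[Theorem 26]{Fa1}, and the same is expected in general \cite[Remark 21]{Fa1}; see also \cite[Conjecture 5.4.29]{Fa2}. Our main result removes these hypotheses and settles both questions.

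\begin{Itheorem}[Theorems \ref{thm:adm}, \ref{thm:center}, \ref{thm:add} and \ref{thm:groups}]\label{thmA}
Let $\sC$ be any conilpotent cooperad, possibly curved, with a Hopf counital structure, and let $\sP=\Omega\sC$.
\begin{enumerate}
\item The Hopf counital structure is admissible.
\item The functor $\add$ is an equivalence of $\infty$-categories.
\item Every $\sP$-algebra $A$ has a center, and $\mathfrak{Z}(A)\simeq\add(Z(A))$.
\item The $\infty$-category of formal $\sC$-groups is equivalent to that of $\Br_{\sC}$-algebras. The formal internal automorphism group of $A$ is a formal $\sC$-group, and its brace algebra is $Z(A)$.
\end{enumerate}
\end{Itheorem}

In the setting of \cite{Fa1}, the formal groups in (4) are exactly the ones considered there, which are based on the Artin algebras of \cite{CCN}. In general we use finite cell $\sP$-algebras as test objects. This extension is a formal application of Lurie's axiomatic deformation theory, and the substance of the theorem lies in (1)--(3).

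The operad of $A$ need not carry a Hopf structure of its own. It is enough that a Hopf cooperad acts on its Koszul dual. This also lets us lift the actual formal automorphism group of $A$, where \cite{Fa1} lifts the extended one, which belongs to curved deformations.

\begin{Itheorem}[Theorem \ref{thm:groups} and Proposition \ref{prop:classical}]
Let $\sD$ be a conilpotent cooperad which is a module over $\Ccu$, and let $A$ be an $\Omega\sD$-algebra. The formal automorphism group of $A$ lifts to a formal $\sC$-group, whose brace algebra is the operadic tangent complex $\Conv(\sD,\End_A)^{\phi}$.
\end{Itheorem}

As an application, Corollary \ref{cor:hochschild} identifies Lurie's center of a unital associative algebra with the $\E_2$-algebra obtained from the braces on Hochschild cochains. The agreement of the induced Gerstenhaber structures on cohomology was proved in \cite{Fa2}.

In Section \ref{sec:center}, we extend Tamarkin's representability argument \cite[Proposition 3.2]{Tam} from the Poisson cooperads to any pairing of cooperads. The resulting convolution algebra turns out to be a right Quillen functor of its target, which gives both (1) and (3). Related enrichments in cocommutative and coassociative coalgebras were studied by B.~Le Grignou \cite{LG}. In Section \ref{sec:add}, we follow Safronov in reducing (2) to a comparison of free algebras. The new step is that a free brace algebra is built by the same sequence of pushouts as the reduced product of I.~James \cite{Ja}. For associative algebras, a bar-cobar duality between brace algebras and strict Hopf algebras is due to J.~Young \cite{Yo}. Section \ref{sec:groups} treats formal groups and examples.

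\medskip
\noindent\textbf{Conventions.} We work over a field $\kk$ of characteristic $0$. Complexes are unbounded and cochain graded, and $\Hom_{\kk}$ is the graded space of linear maps. Invariants and coinvariants of symmetric groups are identified by the norm map. Algebras over a (colored) dg operad $\sP$ form a model category $\Alg_{\sP}$ whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Hin}. Its underlying $\infty$-category $\Alg_{\sP}(\Mod)$ is presentable. The forgetful functor to $\Mod$ is conservative, preserves sifted colimits, and has left adjoint $V\mapsto\sP(V)$; see \cite[Section 1.3]{Saf}. We write $\an$ for the $\infty$-category of spaces.

\section{Background}

\subsection{Bar-Cobar duality}\label{sec:bar}

By a \textbf{cooperad} we mean a conilpotent curved cooperad \cite{HM,LG}. This is a conilpotent graded cooperad $\sC$, with counit $\eta$ and coaugmentation $1\in\sC(1)$, together with a coderivation $d$ of degree $1$ and a map $\theta\colon\sC(1)\to\kk$ of degree $2$, such that $d1=0$, $\theta d=0$, and $d^2$ is the commutator with $\theta$. We put $\Cbar=\ker\eta$. There are no finiteness assumptions, and $\sC(0)$ and $\Cbar(1)$ may be nonzero. Curvature is allowed in order to include algebras with units, and the reader may take $\theta=0$.

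A graded $\sC$-coalgebra is a coalgebra $X$ over the comonad $\sC(X)=\bigoplus_{n\geq0}(\sC(n)\otimes X^{\otimes n})^{\Sigma_n}$, with coaction $\Delta=\sum_n\Delta_n$. We write $\theta$ also for the operator $(\theta\otimes\id)\Delta_1$ on $X$. A coderivation of $X$ is an operator of degree $1$ compatible with $\Delta$ and with the coderivation of $\sC$. A \textbf{$\sC$-coalgebra} is a graded one with a coderivation satisfying $d^2=\theta$. Colimits of coalgebras are computed in graded vector spaces. Any complex $V$ is a coalgebra with $\Delta v=1\otimes v$. We use the following standard facts, for which see \cite{LG} and \cite[Section 1.3]{Saf}.

Let $p\colon\sC(A)\to A$ be the projection. Maps of graded coalgebras into $\sC(A)$, and coderivations of $\sC(A)$, correspond bijectively to their composites with $p$. A map $U$ of graded coalgebras into $\sC(A)$ commutes with given coderivations if and only if $p(dU-Ud)=0$.

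An $\Omega\sC$-algebra structure on a graded space $A$, including its differential, is the same as a coderivation of $\sC(A)$ with $pd^2=p\theta$. This defines the coalgebra $\obar A$. We write
\[
pd=d_Ap+\phi_A,
\]
where $\phi_A$ vanishes on $A=1\otimes A$ and records the operations of $A$. The functor $\obar$ has a left adjoint, and $\cobar X$ is free on $X$ as a graded $\Omega\sC$-algebra. The counit $\cobar\obar A\to A$, given on generators by $p$, is a quasi-isomorphism. A \textbf{Koszul weak equivalence} is a map which $\cobar$ takes to a quasi-isomorphism. Writing $\iCo_{\sC}$ for the $\infty$-categorical localization at these maps, we get inverse equivalences
\[
\cobar\colon\iCo_{\sC}\rightleftarrows\Alg_{\Omega\sC}(\Mod):\!\obar .
\]
If $\sC$ is the Koszul dual of a Koszul operad, replacing $\Omega\sC$ by that operad changes neither side.

Every coalgebra $X$ is filtered by the subcoalgebras
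\begin{equation}\label{eq:filt}
F_0X=0,\qquad F_kX=\{x:\Delta x-1\otimes x\in\Cbar(F_{k-1}X)\}.
\end{equation}
The filtration is exhaustive because $\sC$ is conilpotent, and its quotients are complexes because $\theta F_k\subseteq F_{k-1}$. For an inclusion $X\subseteq X'$, the subcoalgebras $X+F_kX'$ exhibit $\cobar X\to\cobar X'$ as a sequence of cell attachments. Thus $\cobar$ takes injections to cofibrations, and all its values are cofibrant.

\subsection{Hopf counital structures and their modules}

An \textbf{extension} of $\sC$ is a curved cooperad $\sC^+$ with $\sC^+(n)=\sC(n)$ for $n>0$ and $\sC^+(0)=K\oplus\sC(0)$, where $K$ is either $0$ or $\kk$ and $dK=0$, such that the projection $\sC^+\to\sC$ is a morphism. It is given by partial decomposition maps and need not be conilpotent. For $J\subseteq\{1,\dots,n\}$ there is an \textbf{extension map} $\sC^+(J)\to\sC^+(n)$: split off nullary operations in the slots outside $J$, and project them to $K$.

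For a (graded) $\sC$-coalgebra $X$, put $X^+=K\oplus X$, with projection $\epsilon\colon X^+\to K$. This is a $\sC^+$-coalgebra, where we no longer ask that $\Delta_nx$ vanish for large $n$. The summand $K\subseteq\sC^+(0)$ is a subcoalgebra, and $\Delta_1=1\otimes\id$ on $K$ by conilpotence. For $x\in X$, the component of $\Delta_nx$ with the slots $J$ in $X$ and the other slots in $K$ is the extension of $\Delta_{|J|}x$. Conversely, by coassociativity, a $\sC^+$-coalgebra $M$ under $K$ is recovered from $M/K$ by this formula; compare \cite[Lemma 1.14]{Saf}. We use the same letter for a map $X\to Y$ and the induced map $X^+\to Y^+$, and we extend $d$, $p$ and $\phi_A$ by zero on $K$.

\begin{definition}
A \textbf{pairing} of extensions is a morphism of graded cooperads $\mu\colon\sC_1^+\otimes_H\sC_2^+\to\sC_3^+$ out of the aritywise tensor product which commutes with $d$, satisfies $\theta\mu=\theta\otimes\eta+\eta\otimes\theta$, and identifies $K_1\otimes K_2$ with $K_3$.
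\end{definition}

Given a pairing, a $\sC_1$-coalgebra $X$ and a $\sC_2$-coalgebra $Y$, we obtain a $\sC_3$-coalgebra
\[
X\boxtimes Y=(X^+\otimes Y^+)/K_3,\qquad (X\boxtimes Y)^+\cong X^+\otimes Y^+ .
\]
Its coaction is finite: if the coactions of $x$ in $X$ and of $y$ in $Y$ vanish above the arities $a$ and $b$, then for $n>a+b$ every term of $\Delta_n(x\otimes y)$ has a slot in $K_3$. As graded spaces,
\begin{equation}\label{eq:split}
X\boxtimes Y=(0\boxtimes Y)\oplus(X\otimes Y^+),\qquad 0\boxtimes Y=K_1\otimes Y .
\end{equation}

\begin{definition}
A \textbf{Hopf counital structure} on $\sC$ \cite[Definition 1.12]{Saf} is an extension $\Ccu$ with $K=\kk$ and a pairing $\Ccu\otimes_H\Ccu\to\Ccu$ which makes it a cooperad in unital commutative algebras, the unit of $\Ccu(0)$ being $1\in K$. We take it as part of the definition that the projection $\Ccu(0)\to\kk$ is multiplicative, so that the extension maps are algebra maps. This is automatic if $\sC(0)=0$.

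A \textbf{module} over $\Ccu$ is an extension $\sD^+$ of a cooperad $\sD$ with an associative and unital pairing $\Ccu\otimes_H\sD^+\to\sD^+$.
\end{definition}

The product $\boxtimes$ then makes $\sC$-coalgebras a symmetric monoidal category, whose unit is the initial object $0$. This category acts on $\sD$-coalgebras.

\begin{example}\label{ex:modules}
The basic module is $\sD^+=\Ccu$. If $\sC(0)=0$, then $\sD^+=\sC$ is a module with $K=0$. Every cooperad is a module over the counital cocommutative cooperad. The symmetrization of a nonsymmetric cooperad is a module over the counital coassociative cooperad, by pointwise multiplication of functions on $\Sigma_n$.
\end{example}

\subsection{Brace algebras}\label{sec:braces}

Fix a Hopf counital structure on $\sC$ and put $\sP=\Omega\sC$. We need two facts about the dg operad $\Br_{\sC}$. They are taken from \cite[Section 2.1 and Proposition 2.8]{Saf}; see also \cite[Section 3.1]{CW} and \cite[Section 3]{MS}.

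First, $\Br_{\sC}(n)$ consists of finite linear combinations of rooted trees with $n$ numbered white vertices and any number of black vertices. A vertex with $r$ children is decorated by $\Ccu(r)$ if it is white, and by $\Cbar(r)[-1]$ if it is black. Composition at a white leaf decorated by $1$ is grafting. The corollas with black root define a morphism $\sP\to\Br_{\sC}$. On an algebra $W$, the corollas with white root define the \textbf{braces}
\[
W\otimes\Ccu(W)\to W,\qquad w\otimes h\mapsto w\{h\},\qquad w\{1\}=w .
\]

Second, write $\pi\colon\Ccu(W)=(\obar W)^+\to W$ for the projection. The map of graded coalgebras $\obar W\boxtimes\obar W\to\obar W$ determined by
\begin{equation}\label{eq:product}
\pi(h\cdot h')=\epsilon(h)\pi(h')+\pi(h)\{h'\}
\end{equation}
makes $\obar W$ a monoid in $\sC$-coalgebras. The functor $\add$ sends $W$ to the image of this monoid in $\iCo_{\sC}\simeq\Alg_{\sP}(\Mod)$.

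The converse of the second fact is proved in Appendix \ref{app}. Its associative case is due to \cite{GV}, and its analogues for pre-Lie and brace algebras without differential are treated in \cite{LR}.

\begin{lemma}\label{lem:recognition}
Let $W$ be a $\sP$-algebra with operations $w\{h\}$ such that \eqref{eq:product} makes $\obar W$ a monoid in $\sC$-coalgebras. Then these operations make $W$ a $\Br_{\sC}$-algebra.
\end{lemma}

\subsection{Centers and centralizers}

Let $\mathcal{M}$ be left tensored over a monoidal $\infty$-category $\mathcal{C}$ whose unit is initial. A \textbf{centralizer} of $F\colon M\to N$ is an object of $\mathcal{C}$ representing the functor $S\mapsto\Map_{\mathcal{M}_{M/}}(S\otimes M,N)$. A \textbf{center} $\mathfrak{Z}(M)$ is a final object among the $\E_1$-algebras in $\mathcal{C}$ equipped with an action on $M$.

\begin{proposition}[{\cite[Proposition 5.3.1.8]{HA}}]\label{prop:lurie}
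Let an $\E_1$-algebra $G$ act on $M$. If the action map exhibits $G$ as a centralizer of $\id_M$, then the action exhibits $G$ as a center of $M$.
\end{proposition}

\section{The center}\label{sec:center}

\subsection{Convolution algebras and admissibility}

Fix a pairing $\sC_1^+\otimes_H\sC_2^+\to\sC_3^+$ and a $\sC_2$-coalgebra $Y$. Let $B$ be an $\Omega\sC_3$-algebra with a coalgebra map $F\colon0\boxtimes Y\to\obar B$, and put
\[
f=pF,\qquad Z=[Y,B]^F:=\Hom_{\kk}(Y^+,B).
\]
With $\pi\colon\sC_1(Z)^+\to Z$ the projection, define a map of graded coalgebras $e\colon\sC_1(Z)\boxtimes Y\to\obar B$ by
\begin{equation}\label{eq:e}
p\,e(h\otimes y)=f(\epsilon(h)\otimes y)+\pi(h)(y),\qquad h\in\sC_1(Z)^+,\ y\in Y^+ .
\end{equation}

\begin{proposition}\label{prop:conv}
There is a unique $\Omega\sC_1$-algebra structure on $Z$ for which $e$ commutes with $d$. For every $\sC_1$-coalgebra $X$, the assignment $u\mapsto e\circ(u\boxtimes\id)$ is a bijection
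\[
\Hom(X,\obar Z)\cong\Hom_{0\boxtimes Y/}(X\boxtimes Y,\obar B).
\]
\end{proposition}

\begin{proof}
Let $d$ be a coderivation of $\sC_1(Z)$. The map $p(de-ed)$ vanishes on $0\boxtimes Y$, where $e=F$. It vanishes on the other summand of \eqref{eq:split} if and only if
\begin{equation}\label{eq:d}
(\pi dh)(y)=p\,d\,e(h\otimes y)-(-1)^{|h|}\pi(h)(dy),\qquad h\in\sC_1(Z),\ y\in Y^+ .
\end{equation}
This formula defines a unique coderivation. The map $e$ then commutes with $d$, and it commutes with $\theta$ because it is a map of graded coalgebras. On the source of $e$ we have $d^2-\theta=(d^2-\theta)\otimes\id$, and on its target $d^2-\theta=0$. Hence
\[
\bigl(\pi(d^2-\theta)h\bigr)(y)=p\,e\bigl((d^2-\theta)h\otimes y\bigr)=0,
\]
so $d$ is an $\Omega\sC_1$-algebra structure on $Z$.

By \eqref{eq:split}, maps of graded coalgebras $U\colon X\boxtimes Y\to\obar B$ extending $F$ correspond to linear maps $X\otimes Y^+\to B$. These correspond to linear maps $X\to Z$, and thus to maps of graded coalgebras $u\colon X\to\sC_1(Z)$. Under this bijection $U=e\circ(u\boxtimes\id)$. For $x\in X$ we get
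\[
p(dU-Ud)(x\otimes y)=\bigl(\pi(du-ud)x\bigr)(y),
\]
so $U$ commutes with $d$ if and only if $u$ does.
\end{proof}

By the proposition, postcomposition with an algebra map $B\to B'$ is an algebra map. Since $F$ is the same as a map $\cobar(0\boxtimes Y)\to B$, we obtain a functor
\[
R_Y\colon(\Alg_{\Omega\sC_3})_{\cobar(0\boxtimes Y)/}\longrightarrow\Alg_{\Omega\sC_1},\qquad B\mapsto[Y,B]^F .
\]

\begin{lemma}\label{lem:quillen}
The functor $R_Y$ is right Quillen. Its left adjoint satisfies $L_Y(\cobar X)\cong\cobar(X\boxtimes Y)$, naturally in $X$.
\end{lemma}

\begin{proof}
On graded spaces, $R_Y$ is $\Hom_{\kk}(Y^+,-)$. It therefore preserves limits and sufficiently filtered colimits, and has a left adjoint because both categories are locally presentable. The formula for $L_Y$ follows from Proposition \ref{prop:conv} and the Yoneda lemma. Clearly $R_Y$ preserves surjections. It remains to show that if $B\to B'$ is surjective with acyclic kernel $N$, then the subcomplex $\Hom_{\kk}(Y^+,N)$ of $Z$ is acyclic.

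For $g\in Z$, formula \eqref{eq:d} reads
\begin{equation}\label{eq:dZ}
(d_Zg)(y)=d_Bg(y)-(-1)^{|g|}g(dy)+\phi_B\,e(g\otimes y).
\end{equation}
Using \eqref{eq:filt}, filter $Y^+$ by $G_{-1}=0$ and $G_k=K_2\oplus F_kY$ for $k\geq0$. We claim that the last term of \eqref{eq:dZ} is zero if $y\in G_k$ and $g$ vanishes on $G_{k-1}$.

The arity $n$ component of $e(g\otimes y)$ is $(\id\otimes(pe)^{\otimes n})\Delta_n(g\otimes y)$. Every term of $\Delta_ng$ has $g$ in exactly one slot and elements of $K_1$ in the others. So in this component $g$ is applied to one slot of $\Delta_ny$, and $f$ is applied to the others. Note that $f$ kills the slots lying in $K_2$. If $k=0$, all slots lie in $K_2$, and only $\Delta_1y=1\otimes y$ contributes. If $k>0$, then $g$ also kills $K_2$, so only the coaction of $Y$ contributes. Apart from $1\otimes y$, all its terms have their slots in $F_{k-1}Y$, where $g$ vanishes. In both cases $e(g\otimes y)=1\otimes g(y)$, which $\phi_B$ kills. This proves the claim.

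Consequently the maps $Y^+\to N$ vanishing on $G_k$ form a subcomplex, and $\Hom_{\kk}(Y^+,N)$ is the limit of the tower of quotient complexes $\Hom_{\kk}(G_k,N)$. The maps in the tower are surjective. Their kernels are the complexes $\Hom_{\kk}(G_k/G_{k-1},N)$ with the usual differential, which are acyclic. Hence the limit is acyclic.
\end{proof}

\begin{theorem}\label{thm:adm}
For any pairing, $\boxtimes$ preserves Koszul weak equivalences in both variables. In particular, every Hopf counital structure is admissible. The induced functor
\[
-\boxtimes Y\colon\iCo_{\sC_1}\to(\iCo_{\sC_3})_{0\boxtimes Y/}
\]
has a right adjoint, whose value at $F\colon0\boxtimes Y\to\obar B$ is $\obar[Y,B]^F$, with counit $e$.
\end{theorem}

\begin{proof}
If $X\to X'$ is a Koszul weak equivalence, then $\cobar X\to\cobar X'$ is a weak equivalence between cofibrant algebras. The left Quillen functor $L_Y$ takes it to a weak equivalence, namely $\cobar(X\boxtimes Y)\to\cobar(X'\boxtimes Y)$. For the other variable, exchange $\sC_1$ and $\sC_2$.

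Since $\cobar(0\boxtimes Y)$ is cofibrant, the model category of algebras under it presents the corresponding $\infty$-category of objects under it \cite[Corollary 7.6.13]{Cis}. So the adjunction of $\infty$-categories induced by $L_Y\dashv R_Y$ has the stated left adjoint. All algebras are fibrant, so its right adjoint is computed by $R_Y$. Its counit at $B$ is the map $L_Y(\cobar\obar Z)\to B$ adjoint to the cofibrant replacement $\cobar\obar Z\to Z$. This corresponds to the identity of $\obar Z$, hence to $e$.
\end{proof}

Localization of $\infty$-categories preserves finite products \cite[Section 4.1.7]{HA}. Hence, for a Hopf counital structure $\Ccu$ and a module $\sD^+$, the $\infty$-category $\iCo_{\sC}$ is symmetric monoidal, $\iCo_{\sD}$ is left tensored over it, and the localization functors respect these structures. We transport them to algebras along $\cobar$.

\begin{corollary}\label{cor:centralizer}
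The centralizer of a map $a\colon A\to B$ of $\Omega\sD$-algebras is the $\Omega\sC$-algebra $[\obar A,B]^{\obar a}$. The tensor product of $\iCo_{\sC}$ preserves weakly contractible colimits, and in particular sifted colimits, in each variable.
\end{corollary}

\begin{proof}
Here $0\boxtimes Y=Y$, so the first statement is a case of Theorem \ref{thm:adm}. For the second, $-\boxtimes Y$ is a left adjoint followed by the forgetful functor $(\iCo_{\sC})_{Y/}\to\iCo_{\sC}$, which preserves weakly contractible colimits.
\end{proof}

\subsection{The brace structure on the center}

Let $\sD^+$ be a module over $\Ccu$ and let $A$ be an $\Omega\sD$-algebra. Put
\[
Z_{\sD^+}(A)=[\obar A,A]^{\id}=\prod_{n\geq0}\Hom_{\kk}(\sD^+(n),\End_A(n))^{\Sigma_n}.
\]
This is the graded space $\Conv(\sD^+,\End_A)$, and it contains the element $\phi_A$. Let $\partial$ be the operator on it induced by $d_A$ and the coderivation of $\sD^+$.

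\begin{theorem}\label{thm:center}
The space $Z=Z_{\sD^+}(A)$ is a $\Br_{\sC}$-algebra, with
\begin{equation}\label{eq:ops}
g\{h\}=g\circ e(h\otimes-),\qquad\phi_Z(i)=\phi_A\{i\},\qquad d_Zg=\partial g+\phi_A\{g\}-(-1)^{|g|}g\{\phi_A\}
\end{equation}
for $g\in Z$, $h\in\Ccu(Z)$ and $i\in\Cbar(Z)$. The map $e$ is an action which exhibits $\add(Z)$ as a center of $A$. For $\sD^+=\Ccu$, the brace algebra $Z$ is the brace algebra $Z(A)$ of \cite{CW} and \cite[Definition 3.7]{MS}.
\end{theorem}

\begin{proof}
Put $Y=\obar A$ and $G=\obar Z$. By Proposition \ref{prop:conv}, there is a unique coalgebra map $G\boxtimes G\to G$ with
\[
e(h\cdot h'\otimes y)=e(h\otimes e(h'\otimes y)).
\]
By uniqueness it is associative and unital, so $G$ is a monoid acting on $Y$. Apply $p$ to this equation and use \eqref{eq:e}, in which now $f=p$. We get
\[
\epsilon(h\cdot h')p(y)+\pi(h\cdot h')(y)=\epsilon(h)\epsilon(h')p(y)+\epsilon(h)\pi(h')(y)+\pi(h)\bigl(e(h'\otimes y)\bigr).
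\]
The map $\epsilon$ is $\Delta_0$ followed by the multiplicative projection $\Ccu(0)\to\kk$, so the first terms on the two sides cancel. What remains is \eqref{eq:product} for the braces in \eqref{eq:ops}. By Lemma \ref{lem:recognition}, $Z$ is a $\Br_{\sC}$-algebra, and $\add(Z)$ is the image of $G$ in $\iCo_{\sC}$. By Theorem \ref{thm:adm}, the action map exhibits it as a centralizer of $\id_Y$. So it is a center by Proposition \ref{prop:lurie}.

For $i\in\Cbar(Z)$ we have $\pi(i)=0$ and $pe(i\otimes y)=0$, so \eqref{eq:d} gives $\phi_Z(i)=\phi_A\{i\}$. The differential of $Y^+=\sD^+(A)$ is the sum of $e(\phi_A\otimes-)$ and the operator induced by $d_A$ and the coderivation of $\sD^+$. So \eqref{eq:dZ} gives the formula for $d_Z$.

Finally, let $h=(c;g_1,\dots,g_r)$ with $c\in\Ccu(r)$. The arity $n$ component of $e(h\otimes y)$ is $(\id\otimes(pe)^{\otimes n})\Delta_n(h\otimes y)$. By \eqref{eq:e}, each slot of $\Delta_nh$ is evaluated by $\epsilon$ or by $\pi$. The result is therefore a sum over the injections $j\colon\{1,\dots,r\}\to\{1,\dots,n\}$. In the term for $j$, one applies $g_a$ to the slot $j(a)$ of $\Delta_ny$ and $p$ to the remaining slots, and multiplies the label in $\sD^+(n)$ by the extension of $c$ along $j$. Composing with $g$ gives the defining formula for the braces of \cite{CW,MS}; for reduced $\sC$ this computation is \cite[Lemma 27]{Fa1}. In \cite{CW,MS}, black vertices act by inserting $\phi_A$, and the differential is twisted by $\phi_A$. These are the other two formulas in \eqref{eq:ops}.
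\end{proof}

\section{Brace additivity}\label{sec:add}

Throughout this section, $\sC$ has a Hopf counital structure and $\sP=\Omega\sC$.

\begin{theorem}\label{thm:add}
The functor $\add\colon\Alg_{\Br_{\sC}}(\Mod)\to\Alg_{\E_1}(\Alg_{\sP}(\Mod))$ is an equivalence.
\end{theorem}

We will describe the free objects on both sides and compare them.

\subsection{Free $\E_1$-algebras}

Let $\mathcal{J}$ be the category of the ordered sets $\{1,\dots,n\}$, $n\geq0$, and order-preserving injections. Since the monoidal unit is initial, a coalgebra $X$ defines a diagram $n\mapsto X^{\boxtimes n}$ on $\mathcal{J}$. Its colimit is the \textbf{James construction}
\[
TX=\colim_{n\in\mathcal{J}}X^{\boxtimes n},\qquad(TX)^+=\bigoplus_{m\geq0}X^{\otimes m}.
\]
With the concatenation product, $TX$ is the free monoid on $X$ in the ordinary category of coalgebras.

\begin{lemma}\label{lem:james}
The map $X\to TX$ exhibits $TX$ as the free $\E_1$-algebra on $X$ in $\iCo_{\sC}$.
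\end{lemma}

\begin{proof}
The unit of $\iCo_{\sC}$ is initial, so its objects are the same as its $\E_0$-algebras \cite[Proposition 2.1.3.9]{HA}. We apply the description of free algebras as operadic colimits \cite[Definition 3.1.3.1 and Proposition 3.1.3.2]{HA} to the map $\E_0\to\E_1$, whose indexing category is $\mathcal{J}$. By \cite[Propositions 3.1.1.15 and 3.1.1.16]{HA}, we must check that the maps $X^{\boxtimes n}\to TX$ form a colimit cone in $\iCo_{\sC}$, and that this colimit is preserved by tensoring with any object.

The category $\mathcal{J}$ is direct. The latching map of our diagram at $n$ is the inclusion into $X^{\boxtimes n}=\bigoplus_{\emptyset\neq I\subseteq\{1,\dots,n\}}X^{\otimes I}$ of the summands indexed by proper subsets. Since $\cobar$ preserves colimits and takes injections to cofibrations, the diagram $n\mapsto\cobar(X^{\boxtimes n})$ is projectively cofibrant. Its colimit $\cobar TX$ is thus a homotopy colimit. As $\mathcal{J}$ has an initial object, it is weakly contractible, and the second condition follows from Corollary \ref{cor:centralizer}.
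\end{proof}

\subsection{Free brace algebras}

Let $V$ be a complex and put $W=\Br_{\sC}(V)$. The inclusion $V\to\obar W$ is a map of coalgebras, so it extends to a map of monoids $TV\to\obar W$.

\begin{proposition}\label{prop:free}
The map $TV\to\obar\Br_{\sC}(V)$ is a Koszul weak equivalence. Equivalently, the adjoint map $\cobar TV\to\Br_{\sC}(V)$ is a quasi-isomorphism.
\end{proposition}

The proof uses an additional grading by nonnegative \textbf{weights}, preserved by all structure maps and differentials, in which $\sC$ has weight $0$. For a weight graded coalgebra $X$, let $X_n$ be the subcoalgebra of elements of weight at most $n$.

\begin{lemma}\label{lem:trunc}
Let $X\to X'$ be a map of weight graded coalgebras such that $\cobar X\to\cobar X'$ is a quasi-isomorphism in weights $\leq n$. Then $X_n\to X'_n$ is a Koszul weak equivalence.
\end{lemma}

\begin{proof}
A truncated $\sP$-algebra consists of complexes in the weights $0,\dots,n$, with operations defined whenever the total weight is at most $n$. Both weight graded and truncated algebras are algebras over colored operads. The functor $\tau$ which forgets the weights above $n$ preserves surjections and quasi-isomorphisms, so its left adjoint $\lambda$ is left Quillen.

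Disregarding the differential, $\tau\cobar X$ is the free truncated algebra on $X_n$, and it is cofibrant by \eqref{eq:filt}. For a weight graded algebra $B$, maps $\tau\cobar X\to\tau B$ and maps $\cobar X_n\to B$ are both given by weight-preserving linear maps $X_n\to B$, subject to the same equation. Thus $\lambda\tau\cobar X\cong\cobar X_n$. By assumption $\tau\cobar X\to\tau\cobar X'$ is a weak equivalence between cofibrant objects, and $\lambda$ preserves it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Write $T=TV$ and $H=\obar W$, and give $V$ weight $1$. Denote the weight $m$ parts of $T^+$ and $H^+$ by $T^{(m)}$ and $H^{(m)}$.

The map $v\otimes h\mapsto v\{h\}$ identifies $V\otimes H^+$ with the span of the trees in $W$ whose root is white. An arbitrary tree is obtained in a unique way by grafting trees with white root onto a tree, possibly trivial, all of whose vertices are black. Such black trees form the free graded operad on $\Cbar[-1]$, which is $\sP$. Therefore
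\begin{equation}\label{eq:root}
W\cong\sP(V\otimes H^+)\quad\text{as graded $\sP$-algebras.}
\end{equation}
Let $W_n\subseteq W$ be the graded subalgebra generated by the generators of weight $\leq n$. It contains every element of weight $\leq n$, so it is stable under the differential. The map $\cobar T\to W$ restricts to maps
\[
a_n\colon\cobar T_n\to W_n ,
\]
and it agrees with $a_n$ in weights $\leq n$. It suffices to show by induction that $W_n$ is cofibrant and that $a_n$ is a quasi-isomorphism. For $n=0$, both sides are the initial $\sP$-algebra.

Let $n\geq1$. For $X=T$ or $X=H$, put
\[
M(X)=V\boxtimes X_{n-1},\qquad N(X)=M(X)_{n-1}.
\]
As graded spaces, $M(X)=N(X)\oplus(V\otimes X^{(n-1)})$. The multiplication of $X$ gives coalgebra maps $M(X)\to X_n$ and $N(X)\to X_{n-1}$. Applying $\cobar$, and composing with the counit $\cobar H\to W$ when $X=H$, we get two squares of $\sP$-algebras
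\[
\begin{tikzcd}
\cobar N(T)\arrow[r]\arrow[d]&\cobar T_{n-1}\arrow[d]&\cobar N(H)\arrow[r]\arrow[d]&W_{n-1}\arrow[d]\\
\cobar M(T)\arrow[r]&\cobar T_n&\cobar M(H)\arrow[r]&W_n .
\end{tikzcd}
\]
Since $T\to H$ is a map of monoids, it induces a map from the first square to the second.

Both squares are pushouts. This can be checked on graded algebras, where the left vertical maps freely adjoin the generators $V\otimes X^{(n-1)}$. In the first square, these map isomorphically onto the new generators $V^{\otimes n}$ of $\cobar T_n$. In the second square, $v\otimes h$ maps to $\pi(v\cdot h)$, which is $v\{h\}$ by \eqref{eq:product}. So by \eqref{eq:root} they map isomorphically onto the new generators of $W_n$. The left vertical maps are cofibrations, and in particular $W_n$ is cofibrant.

By induction, $\cobar T\to W$ is a quasi-isomorphism in weights $\leq n-1$. The same holds for $\cobar T\to\cobar H$, because the counit is a quasi-isomorphism. By Lemma \ref{lem:trunc}, $T_{n-1}\to H_{n-1}$ is a Koszul weak equivalence. So is $M(T)\to M(H)$ by Theorem \ref{thm:adm}, and then so is $N(T)\to N(H)$ by Lemma \ref{lem:trunc} again. The map between the two squares is thus a weak equivalence of cofibrant algebras at the three corners which define the pushouts. By the gluing lemma \cite[Lemma 5.2.6]{Hov}, $a_n$ is a quasi-isomorphism.
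\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
The functor $\add$ commutes with the forgetful functors to $\Mod$, by means of the counit $\cobar\obar W\to W$. Both forgetful functors are conservative, and both $\infty$-categories have geometric realizations which these functors preserve. For the target this follows from Corollary \ref{cor:centralizer} and \cite[Corollary 3.2.3.2]{HA}.

The left adjoint on the source is $V\mapsto\Br_{\sC}(V)$. Since $\cobar V=\sP(V)$, Lemma \ref{lem:james} shows that the left adjoint on the target is $V\mapsto TV$. The comparison map $TV\to\add(\Br_{\sC}(V))$ is the map of $\E_1$-algebras extending the inclusion of $V$, so it is an equivalence by Proposition \ref{prop:free}. These are the hypotheses of the Barr--Beck--Lurie comparison theorem \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\section{The formal automorphism group}\label{sec:groups}

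\subsection{Operadic formal groups}

Let $\sP=\Omega\sC$, and let $\emptyset$ be the initial $\sP$-algebra. Sending the generator to zero defines maps $\sP(\kk[-n])\to\emptyset$. Let $\Cell\subseteq\Alg_{\sP}(\Mod)$ be the smallest full subcategory which contains $\emptyset$ and, along with any $E$, all pushouts
\begin{equation}\label{eq:cell}
E\amalg_{\sP(\kk[-n])}\emptyset,\qquad n\geq1 .
\end{equation}
A \textbf{$\sC$-formal moduli problem} is a functor $\Cell^{\mathrm{op}}\to\an$ which takes $\emptyset$ to a point and the pushouts \eqref{eq:cell} to pullbacks. These form an $\infty$-category $\FMP_{\sC}$.

\begin{proposition}\label{prop:fmp}
The functor $\Psi\colon\Alg_{\sP}(\Mod)\to\FMP_{\sC}$, $B\mapsto\Map(-,B)$, is an equivalence.
\end{proposition}

\begin{proof}
We use the following theorem of Lurie \cite[Theorem 1.3.12 and Proposition 1.1.15]{DAGX}. Let $\Xi$ and $\Upsilon$ be presentable $\infty$-categories, let $(E_n)$ be a spectrum object of $\Upsilon$, and let $\mathfrak{D}'\colon\Xi\to\Upsilon^{\mathrm{op}}$ have a right adjoint $\mathfrak{D}$. Assume the following.
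\begin{enumerate}
\item The unit is an equivalence on a full subcategory $\Xi_0$. This subcategory contains $\emptyset$ and objects $Q_n$ with $\mathfrak{D}'Q_n\simeq E_n$ for $n\geq1$, and it is closed under pushouts along the resulting maps $Q_n\to\emptyset$.
\item The functor from $\Xi$ to spectra given by $B\mapsto(\Map(Q_n,B))_n$ is conservative and preserves sifted colimits.
\end{enumerate}
Call an object of $\Upsilon$ small if it arises from the final object by finitely many pullbacks along the base points $*\to E_n$, $n\geq1$. Then $B\mapsto\Map(\mathfrak{D}(-),B)$ identifies $\Xi$ with the $\infty$-category of those functors from small objects to $\an$ which preserve the final object and these pullbacks.

Take $\Xi=\Alg_{\sP}(\Mod)$, let $\Xi_0$ consist of the compact objects, and put
\[
\Upsilon=\mathrm{Fun}(\Xi_0,\an),\qquad\mathfrak{D}'(B)=\Map(B,-)|_{\Xi_0},\qquad Q_n=\sP(\kk[-n]).
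\]
The functor $\mathfrak{D}'\colon\Xi\to\Upsilon^{\mathrm{op}}$ preserves colimits, so it has a right adjoint. Since $Q_n\simeq\emptyset\amalg_{Q_{n+1}}\emptyset$, the objects $E_n=\mathfrak{D}'Q_n$ form a spectrum object. For compact $B$ and any $B'$, the Yoneda lemma gives
\[
\Map(B',\mathfrak{D}\mathfrak{D}'B)\simeq\Map_{\Upsilon}(\mathfrak{D}'B,\mathfrak{D}'B')\simeq\Map(B',B),
\]
which proves (1). The functor in (2) takes an algebra to its underlying spectrum, so (2) holds. Finally, $\mathfrak{D}'$ identifies $\Cell^{\mathrm{op}}$ with the small objects.
\end{proof}

\begin{remark}
In \cite{Fa1}, $\sC$ is the linear dual of a Koszul operad $\mathscr{Q}$ in non-positive degrees, and the test objects are Artin $\mathscr{Q}$-algebras. This gives the same theory. Indeed, let $\mathfrak{D}$ now be the Koszul duality functor of \cite{CCN}. By \cite[Theorem 1.1]{CCN}, $B\mapsto\Map(\mathfrak{D}(-),B)$ is an equivalence from $\sP$-algebras to $\mathscr{Q}$-formal moduli problems, with inverse the tangent complex. By the Yoneda lemma it takes $\mathfrak{D}R$ to $\Map(R,-)$. Hence $\mathfrak{D}$ is fully faithful on Artin algebras, takes $\kk[n]$ to $\sP(\kk[-n])$, and takes the pullbacks $R\times_{\kk[n]}0$ to the pushouts \eqref{eq:cell}. It therefore identifies Artin $\mathscr{Q}$-algebras with $\Cell^{\mathrm{op}}$. We omit the conventional shift by $[-1]$ used in \cite{Fa1}.
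\end{remark}

Now let $\sC$ have a Hopf counital structure. Following \cite{Fa1}, we transport the tensor product along $\Psi$ and define a \textbf{formal $\sC$-group} to be an $\E_1$-algebra in $\FMP_{\sC}$. For a module $\sD^+$ and an $\Omega\sD$-algebra $A$, consider the functor on $\iCo_{\sC}^{\mathrm{op}}$ given by
\[
\faut_{\sD^+}(A)(S)=\Map(S\boxtimes\obar A,\obar A)\times_{\Map(\obar A,\obar A)}\{\id\},
\]
with mapping spaces taken in $\iCo_{\sD}$. We restrict it to $\Cell^{\mathrm{op}}$ along $\obar$. For $\sD^+=\Ccu$, this is Farr's \textbf{formal internal automorphism group}.

\begin{theorem}\label{thm:groups}
The functor $\Psi\circ\add$ is an equivalence from $\Alg_{\Br_{\sC}}(\Mod)$ to the $\infty$-category of formal $\sC$-groups. For every module $\sD^+$ and every $\Omega\sD$-algebra $A$, composition makes $\faut_{\sD^+}(A)$ a formal $\sC$-group, and as formal $\sC$-groups
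\[
\faut_{\sD^+}(A)\simeq\Psi(\mathfrak{Z}(A))\simeq\Psi\bigl(\add Z_{\sD^+}(A)\bigr).
\]
\end{theorem}

\begin{proof}
The first statement combines Theorem \ref{thm:add} and Proposition \ref{prop:fmp}. The space $\faut_{\sD^+}(A)(S)$ is the space of maps $S\boxtimes\obar A\to\obar A$ under $\obar A$. By Theorem \ref{thm:adm}, the functor is represented by $G=\obar Z_{\sD^+}(A)$, with universal element $e$. Composition of families is classified by the $\E_1$-structure on $G$ for which $e$ is an action. By Theorem \ref{thm:center}, this $\E_1$-algebra is $\add Z_{\sD^+}(A)$, and it is the center of $A$.
\end{proof}

\subsection{Comparison to the usual automorphism group}

Consider a module with $K=0$, so that $\sD^+=\sD$. Then $\mathbb{T}_A:=Z_{\sD}(A)=\Conv(\sD,\End_A)^{\phi}$ is the operadic tangent complex, and the commutator of the brace $g\{g'\}$ is its usual Lie bracket. Let $R=\kk\oplus\mathfrak{m}$ be a finite dimensional commutative dg algebra with nilpotent augmentation ideal $\mathfrak{m}$. The units of the algebras $\Ccu(n)$ make $\mathfrak{m}^{\vee}$ a $\sC$-coalgebra.

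\begin{proposition}\label{prop:classical}
The space $\faut_{\sD}(A)(\mathfrak{m}^{\vee})$ is naturally equivalent to the space of $R$-linear automorphisms of the $\Omega\sD$-algebra $R\otimes A$ with a trivialization modulo $\mathfrak{m}$. Thus the formal $\sC$-group with brace algebra $\mathbb{T}_A$ lifts the formal automorphism group of $A$.
\end{proposition}

\begin{proof}
Since the module is unital, $\mathfrak{m}^{\vee}\boxtimes Y=R^{\vee}\otimes Y$ with its usual coalgebra structure. Apply Theorem \ref{thm:adm} with the two variables exchanged. The right adjoint of $R^{\vee}\otimes-$ takes $\obar A$ to the bar construction of $\Hom_{\kk}(R^{\vee},A)=R\otimes A$. Here $e$ multiplies the factors in $R$ and evaluates the result on $R^{\vee}$. It commutes with $d$ for the algebra structure given by extension of scalars, so this is the structure of Proposition \ref{prop:conv}. Hence
\[
\Map(\mathfrak{m}^{\vee}\boxtimes\obar A,\obar A)\simeq\Map(A,R\otimes A)\simeq\Map_R(R\otimes A,R\otimes A),
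\]
naturally in $R$. An endomorphism which is an equivalence modulo $\mathfrak{m}$ is an equivalence, by the finite $\mathfrak{m}$-adic filtration. Now take the fibers over $\id_A$.
\end{proof}

The fiber sequence of Lie algebras in \cite[Remark 22]{Fa1} also has a version for brace algebras. It is the analogue of J.~Francis's sequence of non-unital $\E_{n+1}$-algebras \cite[Theorem 1.1]{Fr}.

\begin{corollary}
Assume $\sC(0)=0$ and let $A$ be a $\sP$-algebra. There is a fiber sequence of $\Br_{\sC}$-algebras, and hence of formal $\sC$-groups,
\[
A[-1]\to\mathbb{T}_A\to Z(A).
\]
The underlying $\sP$-algebra of the first term is $0\times_A0$.
\end{corollary}

\begin{proof}
The projection $\Ccu\to\sC$ is a map of modules. By \eqref{eq:ops}, it exhibits $\mathbb{T}_A$ as a brace subalgebra of $Z(A)$, namely the kernel of the surjection $\mathrm{ev}\colon g\mapsto g(1)$ onto $A$. By \eqref{eq:e}, the coalgebra map $e(-\otimes1)\colon\obar Z(A)\to\obar A$ is $\sC(\mathrm{ev})$, so $\mathrm{ev}$ is a map of $\sP$-algebras. Thus $\mathbb{T}_A\to Z(A)\to A$ is a fiber sequence of $\sP$-algebras. The claim follows because the forgetful functor from brace algebras to $\sP$-algebras preserves limits.
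\end{proof}

\subsection{Examples}

For the cocommutative cooperad and for $\sC=\mathrm{co}\mathbb{P}_n$, the operad $\Br_{\sC}$ is equivalent to the Lie operad and to a shift of $\mathbb{P}_{n+1}$, respectively \cite{CW,Saf}. In these cases Theorem \ref{thmA} recovers the additivity equivalences of \cite{Saf} and the descriptions of the center in \cite{Fa1}.

The cohomology of the framed little disks operad is a Hopf counital structure on the cooperad $\sC$ of Batalin--Vilkovisky coalgebras. This cooperad is conilpotent, because $\sC(0)=0$, all degrees are nonnegative, and $\Cbar(1)$ lies in degree $1$. It is not binary quadratic, so it is outside the scope of \cite{Fa1}, but Theorem \ref{thmA} applies.

Finally, let $\sC$ be the coassociative cooperad. Then $\iCo_{\sC}$ is the $\infty$-category of augmented associative algebras with the usual tensor product \cite[Corollaries 1.18 and 1.19]{Saf}, the coalgebra $\obar(A[1])$ corresponding to $\kk\oplus A$. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, $\add$ takes values in augmented $\E_2$-algebras. By Example \ref{ex:modules}, the shifted tangent complex $\mathbb{T}_A[-1]$ of an algebra over the cobar construction of any nonsymmetric cooperad is therefore a non-unital $\E_2$-algebra, and Theorem \ref{thm:center} gives it a universal property. For an associative algebra $A$ and the module $\Ccu$, the brace algebra $Z(A[1])$ is the shifted Hochschild complex $C^{\ast}(A,A)[1]$ with the operations of \cite{GV}.

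\begin{corollary}\label{cor:hochschild}
Let $A$ be a unital dg algebra, and let $\mathfrak{Z}(A)$ be its center in $\Alg_{\E_1}(\Mod)$. There is an equivalence of augmented $\E_2$-algebras
\[
\add\bigl(C^{\ast}(A,A)[1]\bigr)\simeq\kk\times\mathfrak{Z}(A).
\]
\end{corollary}

\begin{proof}
Adjoining a new unit to $A$ gives $\kk\times A$. By Theorem \ref{thm:center}, the left side is the center of $\kk\times A$ among augmented algebras. The functor $\kk\times-$ is right adjoint to the symmetric monoidal functor which forgets the augmentation. It is thus lax monoidal, and $\kk\times\mathfrak{Z}(A)$ acts on $\kk\times A$. By Proposition \ref{prop:lurie}, it suffices to show that this action map exhibits a centralizer of the identity. As $\mathfrak{Z}(A)$ is a centralizer of $\id_A$ \cite[Section 5.3.1]{HA}, this means by adjunction that
\[
\Map_{A/}(S\otimes A,A)\to\Map_{\kk\times A/}(S\otimes(\kk\times A),A)
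\]
is an equivalence for every augmented algebra $S$, with mapping spaces taken in unital algebras. The projections $\kk\times A\to A$ and $S\otimes(\kk\times A)\to S\otimes A$ are both the localization at the central idempotent $(0,1)$; see \cite[Section 7.2.3]{HA}. So the second is a pushout of the first, which gives the claim.
\end{proof}

\appendix
\section{Recognizing brace algebras}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:recognition}]
Given a $\sP$-algebra $W$ with operations $w\{h\}$, formula \eqref{eq:product} defines a map of graded coalgebras. The monoid axioms for this map can be tested after applying $\pi$. They amount to the identities
\begin{equation}\label{eq:axioms}
w\{1\}=w,\qquad w\{h\}\{h'\}=w\{h\cdot h'\},\qquad\pi d(h\cdot h')=\pi(dh\cdot h')+(-1)^{|h|}\pi(h\cdot dh').
\end{equation}
These are multilinear identities between composites of the operations and their differentials in $\End_W$. So the structures in the lemma are the algebras over a dg operad $\mathscr{B}$, and Section \ref{sec:braces} provides a morphism $\mathscr{B}\to\Br_{\sC}$. It suffices to show that $q\colon\mathscr{B}(V)\to\Br_{\sC}(V)$ is an isomorphism for every complex $V$.

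Put $W=\mathscr{B}(V)$ and $\phi=\phi_W$. Evaluating a tree from its leaves to its root, with braces at the white vertices and $\phi$ at the black ones, defines a linear section of $q$. Its image $W'$ is the union of the increasing sequence of graded subspaces
\[
U_0=0,\qquad U_{m+1}=V\{\Ccu(U_m)\}+\phi(\Cbar(U_m)).
\]
We must show that $W'=W$. As $W'$ contains $V$ and is closed under $\phi$, it is enough to prove by induction on $m$ that $U_m\{\Ccu(W')\}\subseteq W'$ and $dU_m\subseteq W'$.

Assume this for $m$. The product and the differential of $\Ccu(W)$ are computed from their projections to $W$ by means of the coaction. Hence
\[
\Ccu(U_m)\cdot\Ccu(W')\subseteq\Ccu(W'),\qquad d\,\Ccu(U_m)\subseteq\Ccu(W').
\]
Let $v\in V$, $h\in\Ccu(U_m)$, $i\in\Cbar(U_m)$ and $h'\in\Ccu(W')$. By \eqref{eq:product} we have $\pi(i\cdot-)=0$. Together with $\pi d=d_W\pi+\phi$, the identities \eqref{eq:axioms} and $\pi d^2=\pi\theta$ give
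\begin{align*}
v\{h\}\{h'\}&=v\{h\cdot h'\},& d(v\{h\})&=(dv)\{h\}+(-1)^{|v|}v\{dh\}-\phi(v\cdot h),\\
\phi(i)\{h'\}&=\phi(i\cdot h'),& d\phi(i)&=\pi\theta(i)-\phi(di).
\end{align*}
All four right-hand sides lie in $W'$, which completes the induction.
\end{proof}

\end{document}
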